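\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\newenvironment{Proof}{\noindent{\em Proof:\/} }{\hfill$\Box$\par\medskip}
\newcommand{\Def}{\medskip\noindent{\em Definition:\/} }
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\Bl}{\mathfrak{B}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Alu}{\underline{\mathfrak{A}}}
\newcommand{\Au}{\underline{A}}
\newcommand{\fT}{\widetilde f}
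\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\bf Degenerate Scaling Limits and Renormalization Group Flows in Algebraic Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The renormalization group acts on the equivalence classes of scaling limits of any local net in Minkowski space. The dynamical systems which arise in this way are determined completely for nets whose scaling limits satisfy the Haag-Swieca compactness condition: they are exactly the chain transitive flows on compact metrizable spaces. Such a net therefore has either one scaling limit or a continuum of inequivalent ones. Limit cycles, continua of fixed points and chaotic flows all occur. Each chain transitive flow is realized in four dimensions by a net which is generated by Wightman fields, has a mass gap and the Bisognano-Wichmann property, and satisfies the compactness condition uniformly at small scales.
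\end{abstract}

\section{Introduction}

The short distance behaviour of a quantum field theory is commonly pictured as the approach of a renormalization group trajectory to a fixed point. The scaling algebra of Buchholz and Verch \cite{BV1} makes it possible to ask, without reference to fields or couplings, whether this picture follows from general principles. These authors showed that every local net has scaling limits, which are again local nets with a vacuum state. They divided all theories into three classes, with a classical, a unique quantum, or a degenerate scaling limit. They also proved that a unique limit admits dilations, and that a dilation invariant theory is its own limit if it satisfies the compactness condition of Haag and Swieca \cite{HS}.

The third class is defined only by the failure of uniqueness, and later work has dealt mainly with the other two. The limits of free fields were computed in \cite{BV2}. Buchholz \cite{Bu} derived phase space properties of the limits from uniform bounds at finite scales, and models with a classical limit are treated in \cite{DM}. Bostelmann, D'Antoni and Morsella studied pointlike fields \cite{BDM1} and dilations \cite{BDM2} in the limit. Cicchella and Feintzeig \cite{CF} have recently recast the construction in terms of bundles of $C^*$-algebras.

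Concerning the degenerate case, it is noted in \cite{BDM2} that no model with essentially different limits had been explicitly constructed, with a reference to ideas in \cite[Sec.~5]{Bu}. A tower of free fields with masses $2^nm$ is mentioned in \cite{BDM1}, but it violates the phase space conditions. We know of no general result on the structure of the set of limits. Limit cycles and chaos have long been discussed in the conventional approach \cite{Wi,MN}, and they have been found in perturbative beta functions \cite{JKP,BJP}. Those results do not concern the scaling limits of local nets.

In the present article the division into three classes is refined to an exact description of the possible dynamics. There are three steps.

(i) The vacuum correlation functions of a theory define an invariant which we call its type. The types of all theories form a compact metrizable space, on which the renormalization group acts as a continuous flow. For every net, the types of its scaling limits form a chain transitive subflow. This means that any two of them can be joined by long pieces of trajectories with arbitrarily small jumps.

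(ii) A theory which satisfies the Haag-Swieca condition is determined by its type up to unitary equivalence. For such limits, (i) is therefore a statement about the scaling limit theories themselves.

(iii) There is no further restriction. Every chain transitive flow on a compact metrizable space is the flow of scaling limits of some net, all of whose limits satisfy the Haag-Swieca condition. Different points of the flow correspond to nets which are not isomorphic, even if the vacuum states are disregarded.

The combined statement is Theorem~\ref{main}. A simple special case is the generalized free field with K\"all\'en-Lehmann measure $m^{5/2}e^{-\frac12\cos\ln m}\,dm$. Its scaling limits form a circle, and none of them is dilation invariant.

Several ideas are taken from elsewhere. The characterization of limit sets of flows by chain transitivity is due to Conley \cite{Co} and to Franke and Selgrade \cite{FS}. A theorem of the same form as ours holds for limit sets of subharmonic functions, see Azarin \cite{Az}. The type is modelled on the space of weak equivalence classes of group actions of Ab\'ert and Elek \cite{AE}. Step (ii) is an analogue of the fact that a compact metric structure is determined by its theory \cite{BBHU}; a related Gromov-Hausdorff distance for von Neumann algebras appears in \cite{GMMS}. Further sources are named where they are used.

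Section 2 introduces the space of types, and Sec.~3 contains the general results on scaling limits. In Sec.~4 we construct generalized free fields whose dimensions depend on the scale, and establish their compactness and continuity properties. Section 5 shows that these models are mutually non-isomorphic. Arbitrary flows are realized in Sec.~6, and the article ends with an outlook.

\section{The space of local theories}

Let $G$ be the proper orthochronous Poincar\'e group of $\RR^4$. The letter $C$ denotes non-empty compact subsets of $\RR^4$, and $C^\varepsilon$ is the closed Euclidean $\varepsilon$-neighbourhood of $C$. The letter $\Oo$ denotes bounded open sets, and $\Oo_r=\{(t,\bx):|t|+|\bx|<r\}$. Scalar products are linear in the second entry. A subscript $1$ on an algebra denotes its unit ball.

\Def A {\em theory\/} $T=(\Hh,\Rr,U,\Omega)$ consists of the following objects.

1. {\em (Locality)\/} An inclusion preserving family of von Neumann algebras $\Rr(C)$ on $\Hh$, with $\Rr(C)=\bigcap_{\varepsilon>0}\Rr(C^\varepsilon)$. The algebras of spacelike separated sets commute.

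2. {\em (Covariance)\/} A continuous unitary representation $U$ of $G$ such that $\alpha_g={\rm Ad}\,U(g)$ maps $\Rr(C)$ onto $\Rr(gC)$.

3. {\em (Vacuum)\/} A $U$-invariant unit vector $\Omega$ which is cyclic for $\bigcup_C\Rr(C)$. The spectrum of the translations lies in the closed forward lightcone.

Two theories are {\em equivalent\/}, $T\simeq T'$, if some unitary carries $\Omega$ to $\Omega'$, $U$ to $U'$, and each $\Rr(C)$ onto $\Rr'(C)$.
\medskip

An underlying net $\Oo\to\Al(\Oo)$ in the sense of \cite[Sec.~2]{BV1} defines a theory by
\begin{equation}\label{reg}
\Rr(C)=\bigcap_{\Oo\supset C}\Al(\Oo)'' .
\end{equation}
The same holds for each of its scaling limit nets in its vacuum representation. As in \cite{BV2}, scaling limit nets are regularized from the outside: the algebra of $\Oo$ is replaced by the intersection of the algebras of all regions containing $\overline\Oo$. An isomorphism of the original nets is also one of the regularized nets. Our statements about non-isomorphic nets therefore hold with or without this convention.

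We write $H$ for the Hamiltonian and $E(M)$ for its spectral projection belonging to $[0,M]$. The vector $\Omega$ is separating for every $\Rr(C)$. Indeed, let $A\in\Rr(C)$, $A\Omega=0$, and let $B$ be local. Then $AU(x)B\Omega$ vanishes for large spacelike $x$, hence for all $x$ by the spectrum condition, and so $A=0$.

For $f\in C_c(G)$ put $\alpha_f(A)=\int dg\,f(g)\alpha_g(A)$ and $U(f)=\int dg\,f(g)U(g)$. The maps $\alpha_f$ are normal and satisfy $\alpha_h\alpha_f=\alpha_{h*f}$. The functions $g\to\alpha_g\alpha_f(A)$ are norm continuous, uniformly for $\|A\|\le1$. We fix functions $e_n\ge0$ in $C_c(G)$ with integral $1$ whose supports shrink to the identity.

\begin{Lemma}\label{desmear}
Let $T$ be a theory and let $\Theta:C_c(G)\to{\cal B}(\Hh)$ be linear, with
$$\|\Theta(f)\|\le c\|f\|_1,\qquad \Theta(f)\in\Rr(\supp f\cdot C),\qquad \alpha_h(\Theta(f))=\Theta(h*f).$$
Then $\Theta(e_n)$ converges weakly to some $A\in\Rr(C)$, and $\alpha_f(A)=\Theta(f)$ for all $f$.
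\end{Lemma}
\begin{Proof}
A weak limit point $A$ of the sequence lies in every $\Rr(C^\varepsilon)$. It satisfies $\alpha_f(A)=\Theta(f)$, because $f*e_n\to f$ in $L^1(G)$. Hence $\Theta(e_n)=\alpha_{e_n}(A)\to A$.
\end{Proof}

The construction of \cite{BV1} applies to any family of theories $T_i$, $i\in I$. In what follows $\Uu$ is a free ultrafilter on $I=\NN$, or an ultrafilter on $I=(0,1]$ converging to $0$. In either case there are numbers $\delta_i>0$ with $\lim_\Uu\delta_i=0$.

Let $\Alu(C)$ be the $C^*$-algebra of bounded families $\Au=(A_i)$, $A_i\in\Rr_i(C)$, such that $\sup_i\|\alpha_g(A_i)-A_i\|\to0$ for $g\to1$. Let $(\pi,\Hh,\Omega)$ be the GNS-representation of the inductive limit of these algebras for the state
$$\Au\to\lim_\Uu\,(\Omega_i,A_i\Omega_i).$$
The componentwise action of $G$ is norm continuous and leaves this state invariant, so it is implemented by a continuous representation $U$. Integration over the translations commutes with the limit, so $U$ inherits the spectrum condition, cf.\ \cite[Lemma 4.3]{BV1}. Setting $\Rr(C)=\bigcap_\varepsilon\pi(\Alu(C^\varepsilon))''$ we obtain a theory, which we denote by $\lim_\Uu T_i$. Changing $\Au$ outside a set belonging to $\Uu$ does not change $\pi(\Au)$.

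These limits can be described by a metric. Choose sets $C_1,\dots,C_n$ and selfadjoint contractions $A_k\in\Rr(C_k)$ in a theory $T$. For each finite word $\mathbf k=(k_1,\dots,k_l)$ in the letters $1,\dots,n$ put
\begin{equation}
w_{\mathbf k}(g_1,\dots,g_l)=(\Omega,\alpha_{g_1}(A_{k_1})\cdots\alpha_{g_l}(A_{k_l})\Omega).
\end{equation}
We call $(C_1,\dots,C_n,(w_{\mathbf k})_{\mathbf k})$ a {\em datum\/} of $T$. It is a point of
$$Y_n={\cal C}^n\times\prod_{\mathbf k}L^\infty(G^l)_1 .$$
Here ${\cal C}$ is the space of the sets $C$ with the Hausdorff metric, and the unit balls carry the weak-$*$-topology. Convergence in these balls can be tested on products $f_1\otimes\dots\otimes f_l$ of functions in $C_c(G)$.

The disjoint union $Y$ of the $Y_n$ is locally compact and second countable, so its one point compactification $Y^+$ is metrizable. The non-empty closed subsets of $Y^+$ thus form a compact metric space under the Hausdorff distance. In this space,
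\begin{equation}\label{kur}
\lim_\Uu F_i=\{y\in Y^+:\lim_\Uu\dist(y,F_i)=0\}.
\end{equation}

\Def The {\em type\/} $\tau(T)$ is the closure in $Y^+$ of the set of all data of $T$. The space of all types is denoted by $\Xx$.
\medskip

Equivalent theories have the same type, and every type contains the point at infinity.

\begin{Proposition}\label{los}
For every family of theories, $\tau(\lim_\Uu T_i)=\lim_\Uu\tau(T_i)$. In particular, $\Xx$ is compact.
\end{Proposition}
\begin{Proof}
Put $T=\lim_\Uu T_i$ and $F=\lim_\Uu\tau(T_i)$. Let $\Au_k=(A_{k,i})_i\in\Alu(C_k^\varepsilon)$ be selfadjoint contractions. Since $\pi$ intertwines the maps $\alpha_f$, the data of the operators $A_{k,i}$ converge along $\Uu$ to the datum of the operators $\pi(\Au_k)$. This datum therefore lies in $F$. By Kaplansky's theorem, every selfadjoint contraction in $\Rr(C_k)$ is a strong limit of such operators $\pi(\Au_k)$. Bounded strong convergence implies convergence of the correlation functions, uniformly on compact sets. Letting also $\varepsilon\to0$, we obtain $\tau(T)\subset F$.

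Conversely, let $y=(C_1,\dots,C_n,(w_{\mathbf k}))\in F$. By (\ref{kur}) there are data $y_i$ of $T_i$ converging to $y$ along $\Uu$; choose them with $\dist(y,y_i)\le\dist(y,\tau(T_i))+\delta_i$. Given $\varepsilon>0$, for all $i$ in some set belonging to $\Uu$ the datum $y_i$ comes from $n$ operators $A_{k,i}\in\Rr_i(C_k^\varepsilon)$. Put $A_{k,i}=0$ for those $i$ for which this fails with $\varepsilon=1$. The maps
$$\Theta_k(f)=\pi\big((\alpha_f(A_{k,i}))_i\big)$$
satisfy the hypotheses of Lemma~\ref{desmear}. We obtain selfadjoint contractions $A_k\in\Rr(C_k)$ with $\alpha_f(A_k)=\Theta_k(f)$. Integrated against $f_1\otimes\dots\otimes f_l$, their correlation functions are the limits of those in $y_i$. Hence their datum is $y$, and $F\subset\tau(T)$.

It follows that the limit of a convergent sequence of types is a type. So $\Xx$ is a closed subset of a compact space.
\end{Proof}

For $\lambda>0$ and $g=(\Lambda,x)$ put $g^\lambda=(\Lambda,\lambda x)$. The theory $T^\lambda$ at scale $\lambda$ has the algebras $\Rr(\lambda C)$ and the representation $U(g^\lambda)$. Its data arise from those of $T$ by the substitution
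$$C_k\to\lambda^{-1}C_k,\qquad w_{\mathbf k}(g_1,\dots,g_l)\to w_{\mathbf k}(g_1^\lambda,\dots,g_l^\lambda).$$
This action on $Y$ is jointly continuous, because dilations act strongly continuously on $L^1(G^l)$. It induces continuous actions on $Y^+$ and on its closed subsets. Thus
\begin{equation}
\sigma_t(\tau(T))=\tau(T^{e^{-t}}),\qquad t\in\RR,
\end{equation}
defines a continuous flow on $\Xx$, the {\em renormalization group flow}. Short distances correspond to $t\to+\infty$.

\section{Scaling limits and compactness}

Let $T$ be the theory of an underlying net. The scaling limit states of \cite[Sec.~4]{BV1} are the limits of the scaled vacuum along ultrafilters converging to $\lambda=0$. The scaling algebra which is assigned there to $\Oo$ consists of families in our $\Alu(\overline\Oo)$, formed with the theories $T^\lambda$. It contains $\Alu(C)$ for $C\subset\Oo$, by the maximality assumption in \cite[Sec.~2]{BV1}. The values at $\lambda>1$ play no role. Hence the theories associated by (\ref{reg}) with the scaling limit nets are precisely the theories $\lim_\Uu T^\lambda$. We call them the {\em scaling limits\/} of $T$ and write $\Sigma(T)\subset\Xx$ for the set of their types.

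\Def A continuous flow $\Phi$ on a non-empty compact metric space $X$ is {\em chain transitive\/} if, for all $x,x'\in X$ and $\varepsilon,L>0$, there are points $x=x_0,x_1,\dots,x_n=x'$ in $X$, $n\ge1$, and times $t_k\ge L$ with
$$\dist(\Phi_{t_k}x_k,x_{k+1})<\varepsilon,\qquad 0\le k<n.$$

We use the following classical fact \cite{Co,FS}. For a continuous flow on a compact metric space, the limit points of a trajectory for $t\to+\infty$ form a non-empty, compact, connected and invariant set, called its $\omega$-limit set. The restriction of the flow to this set is chain transitive.

\begin{Proposition}\label{chain}
For every theory $T$, the set $\Sigma(T)$ is compact, connected and invariant under $\sigma$, and the flow $\sigma$ on $\Sigma(T)$ is chain transitive.
\end{Proposition}
\begin{Proof}
By Proposition~\ref{los}, $\Sigma(T)$ consists of the points $\lim_\Uu\sigma_{-\ln\lambda}(\tau(T))$. It is therefore the $\omega$-limit set of $\tau(T)$ in $\Xx$.
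\end{Proof}

To pass from types to theories we need the phase space condition of Haag and Swieca.

\Def A theory is {\em compact\/} if all the sets $E(M)\Rr(C)_1\Omega$ are precompact in norm.
\medskip

By Kaplansky's theorem this is the condition used in \cite[Sec.~5]{BV1}. Criteria at finite scales for the compactness of the scaling limits are given in \cite{Bu}.

\begin{Lemma}\label{strong}
In a compact theory, let a bounded net $A_\nu\in\Rr(C)$ converge weakly to $A$. Then $\alpha_f(A_\nu)\to\alpha_f(A)$ strongly for every $f\in C_c(G)$.
\end{Lemma}
\begin{Proof}
Right translations are continuous in $L^1(G)$. So $U(f)$ is a norm limit of operators $U(f)\int dt\,k(t)e^{itH}$ with $k\in L^1(\RR)$, and hence $\|U(f)(1-E(M))\|\to0$ for $M\to\infty$. The weakly convergent vectors $\alpha_f(A_\nu)\Omega=U(f)A_\nu\Omega$ thus lie in a compact set and converge in norm. The operators $\alpha_f(A_\nu)$ are bounded and belong to one local algebra. Since $\Omega$ is cyclic for its commutant, they converge strongly.
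\end{Proof}

\begin{Proposition}\label{rigid}
If $\tau(T)=\tau(T')$ and $T'$ is compact, then $T\simeq T'$.
\end{Proposition}
\begin{Proof}
Every point of $\tau(T')\cap Y$ is itself a datum of $T'$. To see this, approximate it by data of $T'$ and pass to a subnet along which the operators converge weakly. The limits lie in the required algebras by continuity from the outside. They have the required correlation functions by Lemma~\ref{strong}.

Consider all pairs $(C,A)$, where $A$ is a selfadjoint contraction in $\Rr(C)$. The assignments of a selfadjoint contraction $A'\in\Rr'(C)$ to each pair form a compact space in the product of the weak topologies. For a finite set of pairs, consider the assignments which preserve its correlation functions. They form a non-empty set by the first step, and a closed set by Lemma~\ref{strong}. By compactness, some assignment preserves all correlation functions. The formula
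$$V\alpha_{g_1}(A_1)\cdots\alpha_{g_l}(A_l)\Omega=\alpha'_{g_1}(A'_1)\cdots\alpha'_{g_l}(A'_l)\Omega'$$
then defines an isometry $V:\Hh\to\Hh'$ with $V\Omega=\Omega'$, $VU(g)=U'(g)V$ and $VA=A'V$. In particular, $T$ is compact as well. Exchanging the two theories, we obtain an isometry $V':\Hh'\to\Hh$ of the same kind.

Put $Z=V'V$ and
$$N(C)=\{e^{-H}A\Omega:A=A^*\in\Rr(C)_1\}.$$
This set is precompact and weakly compact, hence compact in norm. The operator $Z$ maps it isometrically into itself. An isometry of a compact metric space into itself is surjective, so $ZN(C)=N(C)$. The union of these sets is total. Therefore $Z$ is unitary, and so are $V'$ and $V$.

Since $e^{-H}$ is injective and $\Omega$ is separating, $ZN(C)=N(C)$ implies $Z\Rr(C)Z^*=\Rr(C)$. Both inclusions in
$$Z\Rr(C)Z^*\subset V'\Rr'(C)V'^*\subset\Rr(C)$$
are thus equalities, and $V'$ is an equivalence.
\end{Proof}

\begin{Corollary}\label{cor}
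(i) Suppose that some scaling limit of $T$ is compact. Then either all scaling limits are equivalent, or there are at least continuum many inequivalent ones.\\
(ii) Suppose that all scaling limits of $T$ are compact. Then $\tau$ identifies their equivalence classes with $\Sigma(T)$. Every scaling limit of a scaling limit is equivalent to a scaling limit of $T$, and some scaling limit of $T$ is equivalent to one of its own scaling limits.\\
(iii) Suppose that $T$ is compact and $T^{\lambda_0}\simeq T$ for one $\lambda_0\neq1$. Then the scaling limits of $T$ are, up to equivalence, exactly the theories $T^\lambda$, $\lambda>0$.
\end{Corollary}
\begin{Proof}
In view of Proposition~\ref{rigid} it suffices to argue with types. For (i), a compact connected metric space with more than one point has the cardinality of the continuum. For (ii), the closed invariant set $\Sigma(T)$ contains the $\omega$-limit set of each of its points. It also contains a minimal closed invariant subset, and each point of that subset lies in its own $\omega$-limit set. For (iii), a periodic trajectory coincides with its $\omega$-limit set.
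\end{Proof}

Part (iii) extends the stability statement of \cite[Prop.~5.1]{BV1} to theories with a discrete scale symmetry. Chain transitivity is more restrictive than connectedness. For example, $\Sigma(T)$ cannot consist of two different fixed points and a single trajectory joining them.

\section{Fields with running dimensions}

We turn to the construction of models. Fix a non-empty set $J\subset\{1,2,\dots\}$. Let $\Gg$ be the space of families $\gamma=(\gamma_j)_{j\in J}$ with $\gamma_j\in L^\infty(\RR)$ and $0\le\gamma_j\le\frac12$. In the product of the weak-$*$-topologies it is compact and metrizable. The shift $(S_t\gamma)_j(s)=\gamma_j(s+t)$ is a continuous flow on $\Gg$. For $\gamma\in\Gg$, $\mu\in[0,1]$ and $m>0$ put
\begin{equation}
b_j(m)=m^j\exp\int_0^{\ln m}\gamma_j(s)\,ds,\qquad a_j(m)=(1-\mu/m)_+\,b_j(m).
\end{equation}
These numbers depend continuously on $(\gamma,\mu)$. Moreover $b_j(1)=1$ and
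\begin{equation}\label{growth}
(m'/m)^j\le b_j(m')/b_j(m)\le(m'/m)^{j+1/2},\qquad 0<m\le m'.
\end{equation}
The model consists of independent scalar generalized free fields with K\"all\'en-Lehmann measures $a_j(m)^2dm$. One may regard $j+\frac32+\gamma_j(\ln m)$ as the dimension of the $j$-th field at mass scale $m$. The parameter $\mu$ is the mass gap.

In detail, let $Q=\{q=(m,\bp):m>0,\ \bp\in\RR^3\}$ and $Q_M=\{q\in Q:|q|\le M\}$, where $|q|$ is the Euclidean length. Let $\chi_M$ be the characteristic function of $Q_M$. We identify $Q$ with the open forward cone by $q\to p=(|q|,\bp)$. The one-particle space is
$$\hh=\bigoplus_{j\in J}\hh_j,\qquad\hh_j=L^2(Q,dq/|q|),$$
and $(\Lambda,x)$ acts on it by $\psi(p)\to e^{ipx}\psi(\Lambda^{-1}p)$. Let $U$ be the second quantized representation on the symmetric Fock space over $\hh$, with vacuum $\Omega$. These objects do not depend on $\gamma$ and $\mu$. Let $\varphi(h)$ be the selfadjoint sum of the creation and annihilation operators of $h\in\hh$, and let $W(h)=e^{i\varphi(h)}$. Then
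\begin{equation}\label{weyl}
W(h)W(h')=e^{-i\,{\rm Im}(h,h')}W(h+h'),\qquad
W(h)\Omega=e^{-\|h\|^2/2}\sum_{n\ge0}\frac{(ih)^{\otimes n}}{\sqrt{n!}}.
\end{equation}
For a closed real subspace $K\subset\hh$ put $\Mm(K)=\{W(h):h\in K\}''$. By Araki's theorem \cite{Ar}, $\Mm(K)'=\Mm(iK^\perp)$, where $\perp$ refers to the real part of the scalar product.

For real $f\in C_c^\infty(\RR^4)$ let $\fT(p)=\int dx\,e^{ipx}f(x)$, regarded also as a function of $q\in Q$, and put
$$\xi_j(f)=a_j\fT\in\hh_j .$$
Let $K(\Oo)$ be the closed real span of the $\xi_j(f)$ with $j\in J$ and $\supp f\subset\Oo$, and define
$$\Rr_{\gamma,\mu}(C)=\bigcap_{\Oo\supset C}\Mm(K(\Oo)).$$
The real span of all $\xi_j(f)$ is dense in the subspace of $\hh$ where $m>\mu$. The algebras act only on the corresponding tensor factor of Fock space, and their restriction to this factor is a theory $T_{\gamma,\mu}$. We omit the index $\mu$ when $\mu=0$.

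The theory $T_{\gamma,\mu}$ arises from an underlying net in the sense of \cite{BV1}, namely from the elements of $\Mm(K(\Oo))$ which are norm continuous under $G$. It has the usual properties of generalized free Wightman fields: locality, a unique vacuum, the Reeh-Schlieder property and geometric modular action \cite{BiWi}.

Let $\lambda=e^{-t}$ and $\lambda\mu\le1$. The function $m\to a_j(m/\lambda)$ is a positive multiple of the function $a_j$ belonging to $(S_t\gamma,\lambda\mu)$. Hence the second quantization of the unitary $\psi(q)\to\lambda^{-3/2}\psi(q/\lambda)$ gives an equivalence
\begin{equation}\label{scale}
(T_{\gamma,\mu})^\lambda\simeq T_{S_t\gamma,\lambda\mu}.
\end{equation}

Generalized free fields with continuous mass spectrum are often quoted as counterexamples to compactness, cf.\ \cite[Sec.~2]{Bu}. Compactness does fail if the local subspaces are stable under multiplication by arbitrary real functions of the mass. Our subspaces are much smaller, as the next lemma shows. Its proof treats the mass as a fourth momentum component, a device which goes back to Dyson \cite{Dy}.

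\begin{Lemma}\label{point}
For $r>0$ and $M\ge2$ there is a constant $c$, independent of $j,\gamma,\mu$, such that for all real $f\in C_c^\infty(\Oo_r)$ and $q\in Q$
$$|\fT(q)|+|\nabla_q\fT(q)|\le c\,(1+|q|)^2\,b_j(M)^{-1}\|\xi_j(f)\|.$$
\end{Lemma}
\begin{Proof}
For all $q=(m,\bp)\in\RR^4$ put
$$u(q)=\int dt\,d\bx\,\cos(|q|t)\,e^{-i\bp\bx}f(t,\bx),\qquad
v(q)=\int dt\,d\bx\,\frac{\sin(|q|t)}{|q|}\,e^{-i\bp\bx}f(t,\bx).$$
Then $\fT(\pm|q|,\bp)=u(q)\pm i|q|v(q)$. The functions $u,v$ are even in $m$ and decrease rapidly. By the finite propagation speed of the wave equation in four space dimensions, they are Fourier transforms of smooth functions supported in the Euclidean ball of radius $r$ in $\RR^4$.

Since $f$ is real, $|\fT(|q|,-\bp)|=|\fT(-|q|,\bp)|$. Therefore
$$\|\xi_j(f)\|^2=\int_Qdq\,a_j(m)^2\big(|q|^{-1}|u|^2+|q|\,|v|^2\big).$$
For $m\ge M$ we have $a_j(m)^2\ge b_j(M)^2m/4M$ by (\ref{growth}). We also have $|q|\ge|q|^{-1}$ and $m/|q|\ge(1+\bp^2)^{-1/2}$ there. This gives
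\begin{equation}\label{high}
\int_{|m|\ge M}dq\,(1+\bp^2)^{-1/2}(|u|^2+|v|^2)\le8M\,b_j(M)^{-2}\|\xi_j(f)\|^2.
\end{equation}

The unitary Fourier transformation, followed by restriction, is a compact operator from $L^2(-r,r)$ to $L^2(-M,M)$. Its norm is attained, and is smaller than $1$ by analyticity. So the Fourier transform $F$ of any function in $L^2(-r,r)$ satisfies
$$\int_\RR|F|^2\le c(r,M)\int_{|m|\ge M}|F|^2.$$
We apply this to $u(\cdot,\bp)$ and $v(\cdot,\bp)$ for each $\bp$. It follows that (\ref{high}) holds with the integral extended over $\RR^4$, at the expense of the factor $c(r,M)$.

Finally, $u=\kappa*u$ and $v=\kappa*v$, where $\kappa$ is a multiple of the Fourier transform of a fixed test function equal to $1$ on the ball. By the Cauchy-Schwarz inequality, $u$, $v$ and their gradients are bounded by $c\,(1+|q|)^{1/2}b_j(M)^{-1}\|\xi_j(f)\|$. The statement follows from $\fT=u+i|q|v$.
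\end{Proof}

To transfer this estimate to Fock space we use multiple commutators, as is done for free fields in \cite{BW,BJ}. For a closed real subspace $K$ and a bounded operator $B$ on $\hh$ put
$$|B|_K^2=\sum_\nu\|Bh_\nu\|^2,$$
where $(h_\nu)$ is a real orthonormal basis of $K$.

\begin{Lemma}\label{fock}
Let $A\in\Mm(K)_1$ and let $\psi_n$ be the $n$-particle component of $A\Omega$. Then
$$\|(B_1\otimes\dots\otimes B_n)\psi_n\|\le3^n\,|B_1|_K\cdots|B_n|_K .$$
\end{Lemma}
\begin{Proof}
Let $P$ be the real orthogonal projection onto $K$. For $y\in\hh$ put
$$X(y)=\tfrac12\big(\varphi(iPy)+i\varphi(iP(iy))\big),\qquad d(y)=\|Py\|+\|P(iy)\|.$$
The commutation relations give $[X(y),W(h)]=(y,h)W(h)$ for $h\in K$. By (\ref{weyl}), the identity
$$(y_1\otimes\dots\otimes y_n,\psi_n)=i^n(n!)^{-1/2}\,(\Omega,[X(y_1),\dots[X(y_n),A]\dots]\Omega)$$
holds for $A=W(h)$. Its right hand side is a sum of $2^n$ matrix elements of $A$ between fixed vectors. Read in this way, the identity extends to $\Mm(K)$ by linearity and weak continuity.

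A product of $l$ operators $X(y_k)$ or their adjoints, applied to $\Omega$, has norm at most $\sqrt{l!}\,\prod d(y_k)$. Since $l!(n-l)!\le n!$, we obtain
$$|(y_1\otimes\dots\otimes y_n,\psi_n)|\le2^n\prod_kd(y_k).$$
For an orthonormal basis $(z_s)$ of $\hh$ we have
$$\sum_sd(B^*z_s)^2\le2\sum_{s,\nu}|(B^*z_s,h_\nu)|^2=2|B|_K^2 .$$
Insert $y_k=B_k^*z_{s_k}$, square, and sum over $s_1,\dots,s_n$. This proves the bound with $8^{n/2}$ in place of $3^n$.
\end{Proof}

For $K=K(\Oo_r)$ we can choose a basis consisting of vectors $\xi_j(f)$. Let $(h_\nu)$ be its part in $\hh_j$. If a real linear map $B$ satisfies $|(Bh)(q)|\le s(q)\|h\|$ for all $h=\xi_j(f)$, $f\in C_c^\infty(\Oo_r)$, then
\begin{equation}\label{bessel}
\sum_\nu\|Bh_\nu\|^2\le2\int_Qs(q)^2\,dq/|q| .
\end{equation}
This is Bessel's inequality for the real and imaginary parts of $(Bh)(q)$, integrated over $q$.

\begin{Proposition}\label{compact}
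For all $C$ and $M$, the set $\bigcup_{\gamma,\mu}E(M)\Rr_{\gamma,\mu}(C)_1\Omega$ is precompact.
\end{Proposition}
\begin{Proof}
Let $C\subset\Oo_r$, $K=K(\Oo_r)$ and $M\ge1$. All constants are independent of $j,\gamma,\mu$. On $(0,M]$ we have $a_j\le b_j(M)$ and
$$|a_j'(m)|\le(j+2)\,b_j(m)/m\le(j+2)\,b_j(M).$$
We use Lemma~\ref{point} with $2M$ in place of $M$, together with $b_j(M)/b_j(2M)\le2^{-j}$. It follows that the supremum and the Lipschitz constant of $h=\xi_j(f)$ on $Q_M$ are at most $c\,(j+2)2^{-j}\|h\|$.

Let $B$ be the operator of multiplication by $\chi_Me^{-\beta|q|}$. By (\ref{bessel}),
$$|B|_K^2\le c\int_{Q_M}e^{-2\beta|q|}\,dq/|q| .$$
We fix $\beta$ so large that $|B|_K\le1/6$ for all $\gamma,\mu$.

Divide $Q_M$ into finitely many cells of diameter at most $\delta$. Let $\Pi$ be the orthogonal projection onto the span of their characteristic functions in the components $j\le N$. By the Lipschitz bound and (\ref{bessel}),
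$$|(1-\Pi)B|_K^2\le c\Big(\delta^2+\sum_{j>N}(j+2)^24^{-j}\Big).$$
Let $\Gamma(B)=\bigoplus_nB^{\otimes n}$ and $A\in\Mm(K)_1$. We replace the factors $B$ by $\Pi B$ one at a time and apply Lemma~\ref{fock}. This gives
$$\Big\|\Gamma(B)A\Omega-\sum_{n\le N}(\Pi B)^{\otimes n}\psi_n\Big\|\le2^{-N}+|(1-\Pi)B|_K\sum_{n\ge1}6n\,2^{-n}.$$
The sum on the left lies in the unit ball of a finite dimensional space which does not depend on $\gamma,\mu,A$. The right hand side is uniformly small for large $N$ and small $\delta$. So the vectors $\Gamma(B)A\Omega$ form a precompact set. Since $E(M)=E(M)e^{\beta H}\Gamma(B)$, the statement follows.
\end{Proof}

Next we show that the models depend continuously on their parameters. Suppose that $(\gamma^i,\mu_i)\to(\gamma,0)$ along $\Uu$. Objects belonging to $(\gamma^i,\mu_i)$ carry an index $i$, while $K(\Oo)$, $\xi_j$ and $b_j$ belong to $(\gamma,0)$. By (\ref{growth}) and dominated convergence, $a_jF\in\hh_j$ is a continuous function of the parameters for each rapidly decreasing $F$. It suffices to check this on sequences, because the parameter space is metrizable. In particular, $\xi^i_j(f)\to\xi_j(f)$. The main point is that no additional local operators appear in the limit.

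\begin{Lemma}\label{upper}
If $A_i\in\Rr_i(C)$ is a bounded family, its weak limit along $\Uu$ lies in $\Rr_\gamma(C)$.
\end{Lemma}
\begin{Proof}
Let $C\subset\Oo$ and $\overline\Oo\subset\widehat\Oo$. We first show that the weak limit $h$ of a bounded family $h_i\in K_i(\Oo)$ lies in $K(\widehat\Oo)$. It suffices to treat a single component $j$. After changing $h_i$ by at most $\delta_i$, we may assume $h_i=\xi_j^i(f_i)$ with $\supp f_i\subset\Oo$. By Lemma~\ref{point}, $|\fT_i(q)|\le c\,(1+|q|)^2$ uniformly in $i$. Let $k$ be a real test function with $\Oo+\supp k\subset\widehat\Oo$. Then
$$\|\xi_j(k*f_i)-\widetilde kh_i\|\le c\,\|(b_j-a_j^i)(1+|q|)^2\,\widetilde k\|\to0 .$$
The subspace $K(\widehat\Oo)$ is weakly closed, so it contains $\widetilde kh$. Letting $k$ run through an approximate identity, we find $h\in K(\widehat\Oo)$.

Now let $\eta\in K(\widehat\Oo)^\perp$, and let $P_i$ be the real orthogonal projection onto $K_i(\Oo)$. By the first step, $\|P_i\eta\|^2={\rm Re}(\eta,P_i\eta)\to0$. The unitaries $W(i(1-P_i)\eta)$ commute with $A_i$. They converge strongly to $W(i\eta)$, and likewise for the adjoints. Hence the weak limit of $A_i$ commutes with $W(i\eta)$. By Araki's theorem it lies in $\Mm(K(\widehat\Oo))$, and $\widehat\Oo$ is an arbitrary neighbourhood of $C$.
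\end{Proof}

Let $\Bl_\gamma(C)$ be the $C^*$-algebra of those elements of $\Rr_\gamma(C)$ which are norm continuous under $G$. In the following proof, compactness turns weak limits into strong ones as in \cite[Prop.~5.1]{BV1}.

\begin{Proposition}\label{limit}
If $(\gamma^i,\mu_i)\to(\gamma,0)$ along $\Uu$, then $\lim_\Uu T_{\gamma^i,\mu_i}\simeq T_\gamma$. The equivalence maps $\bigcap_\varepsilon\pi(\Alu(C^\varepsilon))$ onto $\Bl_\gamma(C)$.
\end{Proposition}
\begin{Proof}
We regard all algebras as acting on the Fock space over $\hh$. Let $\Au=(A_i)\in\Alu(C)$, with weak limit $A$. The functions $t\to e^{itH}A_i\Omega$ are equicontinuous, so $\sup_i\|(1-E(M))A_i\Omega\|\to0$ for $M\to\infty$. By Proposition~\ref{compact} the vectors $A_i\Omega$ lie in a compact set. Hence they converge to $A\Omega$ in norm.

Let $h$ be a finite sum of vectors $\xi_j(f_j)$ with $\supp f_j$ spacelike to $C$, and let $h^i$ be the corresponding sum of the $\xi_j^i(f_j)$. Then $W(h^i)\to W(h)$ strongly, and
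$$A_iW(h^i)\Omega=W(h^i)A_i\Omega\to W(h)A\Omega .$$
So $A_iW(h)\Omega$ converges in norm. The vectors $W(h)\Omega$ are total by the Reeh-Schlieder property, and therefore $A_i\to A$ strongly.

It follows that $\pi(\Au)=\lim_\Uu A_i$ is a representation which intertwines the actions of $G$. The vector $\Omega$ induces the limit state. By Lemma~\ref{upper}, $\pi(\Alu(C))\subset\Bl_\gamma(C)$. Conversely, the range of $\pi$ contains the operators
$$\alpha_{e_n}(W(\xi_j(f)))=\lim_\Uu\alpha_{e_n}(W(\xi_j^i(f))),$$
which converge to $W(\xi_j(f))$ for $n\to\infty$. Taking $\supp f$ in the interior of $C^\varepsilon$, we see that $\pi(\Alu(C^\varepsilon))''\supset\Rr_\gamma(C)$. Thus $\pi$ is the GNS-representation, and the first statement is proved.

For the second statement let $A\in\Bl_\gamma(C)_1$, and fix a metric for the weak topology on the unit ball of operators on the separable Fock space. By Kaplansky's theorem, $A$ is a weak limit of operators $\pi(\Au)$ with $\Au\in\Alu(C^\varepsilon)_1$. So its distance from the weakly compact set $\Rr_i(C^\varepsilon)_1$ tends to $0$ along $\Uu$. Choose nearest points $A_i$. For large $n$,
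$$\alpha_{e_n}(A)=\pi\big((\alpha_{e_n}(A_i))_i\big)\in\pi(\Alu(C^{2\varepsilon})).$$
These operators converge to $A$ in norm, so $A\in\pi(\Alu(C^{2\varepsilon}))$.
\end{Proof}

\section{Isomorphisms of the models}

All theories $T_\gamma$ carry the same representation of the Poincar\'e group, and an equivalence between them is not assumed to preserve the particle number. We show that $\gamma$ can nevertheless be recovered from the net. The idea is that, at bounded energy, the observables in a very small region essentially create only the state of the field of lowest dimension.

Throughout this section $\mu=0$ and $k=\min J$. Put $\eta_M=\chi_Mb_k\in\hh_k$.

\begin{Lemma}\label{leading}
There are constants $c_1,c_2,\varepsilon_0>0$, independent of $\gamma$, such that the following holds whenever $\varepsilon=rM\le\varepsilon_0$.\\
(i) Every $A\in\Mm(K(\Oo_r))_1$ satisfies $\dist(E(M)A\Omega,\ \CC\Omega+\CC\eta_M)\le c_1\varepsilon^{k+5/2}$.\\
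(ii) Some $A\in\Mm(K(\Oo_r))_1$ satisfies $|(\eta_M,A\Omega)|\ge c_2\,\varepsilon^{k+2}\|\eta_M\|$.
\end{Lemma}
\begin{Proof}
The dilation used in (\ref{scale}) shifts $\gamma$ and reduces the statement to the case $r=1$, $M=\varepsilon\le1$. Put $K=K(\Oo_1)$. For $m\le1$ we have $m^{j+1/2}\le b_j(m)\le m^j$. Hence
$$\|\chi_\varepsilon b_j\|\le c\,\varepsilon^{j+3/2},\qquad\|\eta_\varepsilon\|\ge c'\varepsilon^{k+2},$$
where $c$ is independent of $j$ and $c'>0$ depends only on $k$. By Lemma~\ref{point}, $|\fT|+|\nabla\fT|\le c\,2^{-j}\|\xi_j(f)\|$ on $Q_1$.

Let $\Pi$ be the projection onto $\CC\eta_\varepsilon$. Then
$$(1-\Pi)\chi_\varepsilon\xi_k(f)=(1-\Pi)\chi_\varepsilon b_k\,(\fT-\fT(0)),$$
and $|\fT-\fT(0)|\le c\,\varepsilon\|\xi_k(f)\|$ on $Q_\varepsilon$. Applying (\ref{bessel}) in each component and summing over $j$, we find
$$|\chi_\varepsilon|_K\le c\,\varepsilon^{k+3/2},\qquad|(1-\Pi)\chi_\varepsilon|_K\le c\,\varepsilon^{k+5/2}.$$
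By Lemma~\ref{fock}, the distance in (i) is at most
$$3\,|(1-\Pi)\chi_\varepsilon|_K+\sum_{n\ge2}(3|\chi_\varepsilon|_K)^n .$$
Since $2k+3\ge k+5/2$, this proves (i).

For (ii), fix a real $f\in C_c^\infty(\Oo_1)$ with $\fT(0)=1$, and put $h=\xi_k(f)$ and $A=W(h)$. The norm of $h$ is bounded uniformly in $\gamma$. For small $\varepsilon$ we have ${\rm Re}\,\fT\ge\frac12$ on $Q_\varepsilon$, and so
$$|(\eta_\varepsilon,A\Omega)|=e^{-\|h\|^2/2}|(\eta_\varepsilon,h)|\ge\tfrac12e^{-\|h\|^2/2}\|\eta_\varepsilon\|^2 .$$
The lower bound on $\|\eta_\varepsilon\|$ completes the proof.
\end{Proof}

\begin{Proposition}\label{inj}
If $T_\gamma\simeq T_{\gamma'}$, then $\gamma=\gamma'$.
\end{Proposition}
\begin{Proof}
Let $V$ be the equivalence. It fixes $\Omega$ and commutes with $U$. Objects belonging to $\gamma'$ are marked by a prime.

(a) Fix $M$. Choose $A_r$ as in Lemma~\ref{leading}(ii) and put $\psi_r=E(M)A_r\Omega-(\Omega,A_r\Omega)\Omega$. Then $\|\psi_r\|\ge c\,r^{k+2}$. We apply Lemma~\ref{leading}(i) to $A_r$ and to $VA_rV^*\in\Mm(K'(\Oo_{2r}))$. It shows that $\dist(\psi_r,\CC\eta_M)$ and $\dist(V\psi_r,\CC\eta'_M)$ are both $O(r^{k+5/2})$. Dividing by $\|\psi_r\|$ and letting $r\to0$, we obtain
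$$V\eta_M=z\,\eta_M',\qquad z\in\CC .$$
Since $V$ commutes with all $E(M)$, the number $z$ does not depend on $M$. Since $V$ commutes with the spectral projections of the mass, $b_k=|z|\,b_k'$. Evaluation at $m=1$ gives $|z|=1$. Hence $b_k=b_k'$ and $\gamma_k=\gamma_k'$.

(b) Apply $\int dx\,f(x)U(x)$ to $\eta_M$ and let $M\to\infty$. This gives $Vh=zh$ for all $h=\xi_k(f)$. Let $h\ne0$. For large spacelike $x$, both $W(sh)$ and $VW(sh)V^*$ commute with $W(tU(x)h)$, by the locality of $T_{\gamma'}$. We differentiate the vacuum expectation values of these commutators at $s=t=0$. It follows that $(h,U(x)h)$ and $(zh,U(x)h)$ are both real. By the spectrum condition, the first function cannot vanish on an open set. Therefore $z=\pm1$. The change of sign of the $k$-th field is a symmetry of $T_{\gamma'}$, so we may assume $z=1$.

(c) The operators $X_1=V\varphi(h)V^*$ and $X_2=\varphi(h)$ are affiliated with $\Rr_{\gamma'}(\supp f)$. The vector $\Omega$ is entire analytic for both, and $X_1\Omega=X_2\Omega$. Suppose that $X_1^n\Omega=X_2^n\Omega$. For $B$ in the commutant of that algebra we then have
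$$(X_1^{n+1}\Omega,B\Omega)=(X_1^n\Omega,BX_1\Omega)=(X_2^n\Omega,BX_2\Omega)=(X_2^{n+1}\Omega,B\Omega).$$
By induction all powers agree on $\Omega$, and so $e^{iX_1}\Omega=e^{iX_2}\Omega$. Since $\Omega$ is separating, $VW(h)V^*=W(h)$.

(d) The Weyl operators in (c) generate all bounded operators on the tensor factor of Fock space belonging to $\hh_k$. Hence $V=1\otimes V_1$. The algebras $\Mm(K(\Oo))$ are tensor products with respect to this decomposition. Applying the vacuum state to the first factor, we see that $V_1$ is an equivalence between the two models with index set $J\setminus\{k\}$, if this set is non-empty. The argument can now be repeated, and it reaches every $j\in J$ after finitely many steps.
\end{Proof}

The net isomorphisms of \cite{BV1} act on $C^*$-algebras and need not preserve the vacuum. We therefore have to strengthen this result. The first step below recovers von Neumann algebras from their continuous parts, in the spirit of \cite{Ham}. The second is a version of the known analysis of vacuum states on Weyl algebras, cf.\ \cite{We}.

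\begin{Proposition}\label{iso}
Let $\phi$ be an isomorphism between the $C^*$-algebras generated by the nets $\Bl_\gamma$ and $\Bl_{\gamma'}$. Suppose that $\phi$ commutes with all $\alpha_g$ and maps each $\Bl_\gamma(\overline\Oo)$ onto $\Bl_{\gamma'}(\overline\Oo)$. Then $\gamma=\gamma'$.
\end{Proposition}
\begin{Proof}
Taking intersections, we have $\phi(\Bl_\gamma(C))=\Bl_{\gamma'}(C)$ for all $C$. For $A\in\Rr_\gamma(C)$ apply Lemma~\ref{desmear} to $\Theta(f)=\phi(\alpha_f(A))$. This gives a unique operator $\bar\phi(A)\in\Rr_{\gamma'}(C)$ with
$$\alpha_f(\bar\phi(A))=\phi(\alpha_f(A)),\qquad f\in C_c(G).$$
The map $\bar\phi$ does not depend on $C$ and commutes with all $\alpha_g$. It is unital and completely positive, being the pointwise weak limit of $\phi\circ\alpha_{e_n}$. The same construction for $\phi^{-1}$ yields its inverse. The Schwarz inequality for both maps gives
$$A^*A=\bar\phi^{-1}(\bar\phi(A^*A))\ge\bar\phi^{-1}(\bar\phi(A)^*\bar\phi(A))\ge A^*A .$$
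By polarization, $\bar\phi$ is multiplicative. It is thus an isomorphism of the von Neumann algebras $\Rr_\gamma(C)$ and $\Rr_{\gamma'}(C)$, and in particular it is normal.

Let $D$ be the real linear span of the vectors $\xi_j(f)$ belonging to $\gamma$. For $h\in D$ put
$$W'(h)=\bar\phi(W(h)),\qquad\zeta(h)=e^{\|h\|^2/2}(\Omega,W'(h)\Omega),\qquad h_t=e^{it|q|}h .$$
For $y,h\in D$, the Weyl relations imply
\begin{align*}
e^{-(\|y\|^2+\|h\|^2)/2}\,\zeta(y+h_t)&=e^{(y,h_t)}\,(\Omega,W'(y)e^{itH}W'(h)\Omega)\\
&=e^{(h_t,y)}\,(\Omega,W'(h)e^{-itH}W'(y)\Omega).
\end{align*}
The first expression has a bounded analytic continuation to the upper half plane, and the second to the lower one. By Liouville's theorem the function is constant. We compare its value at $t=0$ with its limit for $t\to i\infty$. Since the vacuum is unique, this gives $\zeta(y+h)=\zeta(y)\zeta(h)$. Also $\zeta(0)=1$ and $\zeta(-h)=\overline{\zeta(h)}$. So $\zeta$ is a unitary character of $D$, and it is Poincar\'e invariant.

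The operators $\overline{\zeta(h)}W'(h)$ thus satisfy the same Weyl relations as the $W(h)$, transform in the same way, and have the same vacuum expectation values. By normality of $\bar\phi$, those which belong to test functions supported in $\Oo$ generate $\bar\phi(\Mm(K(\Oo)))$. In particular, $\Omega$ is cyclic for the whole family. Hence
$$VW(h)\Omega=\overline{\zeta(h)}\,W'(h)\Omega$$
defines a unitary which fixes $\Omega$ and commutes with $U$. It satisfies $V\Mm(K(\Oo))V^*=\bar\phi(\Mm(K(\Oo)))$. Taking intersections over $\Oo\supset C$, we get $V\Rr_\gamma(C)V^*=\Rr_{\gamma'}(C)$. Now Proposition~\ref{inj} applies.
\end{Proof}

\section{Classification of renormalization group flows}

The results of the last two sections reduce the short distance analysis of the models to the study of the shift on $\Gg$. Two flows are called {\em conjugate\/} if a homeomorphism intertwines them without a change of the time parameter.

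\begin{Proposition}\label{shift}
The map $\gamma\to\tau(T_\gamma)$ is a homeomorphism of $\Gg$ onto a subset of $\Xx$, and it intertwines $S_t$ and $\sigma_t$. The scaling limits of $T_{\gamma,\mu}$ are, up to equivalence, the theories $T_{\gamma'}$ with $\gamma'$ in the $\omega$-limit set of $\gamma$. Two of its scaling limit nets are isomorphic if and only if they belong to the same $\gamma'$.
\end{Proposition}
\begin{Proof}
Let $\gamma^n\to\gamma$. By Propositions \ref{los} and \ref{limit}, $\tau(T_{\gamma^n})$ converges to $\tau(T_\gamma)$ along every free ultrafilter. So the map is continuous. It is injective by Propositions \ref{rigid}, \ref{compact} and \ref{inj}, and it intertwines the flows by (\ref{scale}). Since $\Gg$ is compact, the first statement follows.

By (\ref{scale}) and Proposition~\ref{limit},
$$\lim_\Uu\,(T_{\gamma,\mu})^\lambda\simeq T_{\gamma'},\qquad\gamma'=\lim_\Uu S_{-\ln\lambda}\gamma,$$
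and the corresponding scaling limit net is $\Oo\to\Bl_{\gamma'}(\overline\Oo)$. As $\Uu$ varies, $\gamma'$ runs through the $\omega$-limit set of $\gamma$. The last statement is Proposition~\ref{iso}.
\end{Proof}

The remaining step belongs to topological dynamics. It combines the embedding of flows into shifts, cf.\ \cite{Ka}, with the joining of chains used in \cite{FS}.

\begin{Lemma}\label{embed}
Let $J=\{1,2,\dots\}$. Every continuous flow $\Phi$ on a compact metric space $X$ is conjugate to a subflow of $\Gg$. If $\Phi$ is chain transitive, this subflow is the $\omega$-limit set of some $\gamma\in\Gg$.
\end{Lemma}
\begin{Proof}
Choose continuous functions $F_j:X\to[0,\frac12]$ which separate points, and put $\gamma^x_j(s)=F_j(\Phi_sx)$. The map $x\to\gamma^x$ is continuous and injective, and $S_t\gamma^x=\gamma^{\Phi_tx}$.

Now let $\Phi$ be chain transitive. Choose a sequence $z_n\in X$ which has every point of $X$ as a cluster point. Join $z_n$ to $z_{n+1}$ by a chain with $\varepsilon=1/n$ and $L=1$. Running through these pieces of trajectories one after the other, we obtain a piecewise continuous path $y:[0,\infty)\to X$. It passes through all $z_n$. Its jumps are at least one unit of time apart, and their sizes tend to $0$. By the uniform continuity of $\Phi$ on compact time intervals,
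$$\lim_{t\to\infty}\ \sup_{|s|\le s_0}\dist(y(t+s),\Phi_sy(t))=0\qquad\mbox{for every }s_0>0 .$$
Put $\gamma_j(s)=F_j(y(s))$ for $s\ge0$ and $\gamma_j(s)=0$ for $s<0$. If $t_n\to\infty$ and $y(t_n)\to x$, then $S_{t_n}\gamma\to\gamma^x$. Every sequence $t_n\to\infty$ has a subsequence of this kind, and every $x\in X$ occurs. So the $\omega$-limit set of $\gamma$ is $\{\gamma^x:x\in X\}$.
\end{Proof}

\begin{Theorem}\label{main}
For a continuous flow $\Phi$ on a non-empty topological space $X$ the following statements are equivalent.\\
(i) There is an underlying net on four-dimensional Minkowski space, all of whose scaling limits satisfy the Haag-Swieca condition, such that the renormalization group flow on their equivalence classes is conjugate to $\Phi$.\\
(ii) $X$ is compact and metrizable, and $\Phi$ is chain transitive.

If (ii) holds, the net can be chosen with the following further properties. It is generated by countably many scalar Wightman fields, has a mass gap, and satisfies the condition of geometric modular action. For all $C$ and $M$, the sets $E(M/\lambda)\Rr(\lambda C)_1\Omega$, $0<\lambda\le1$, embed isometrically into one compact set. Scaling limit nets belonging to different points of $X$ are not isomorphic.
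\end{Theorem}
\begin{Proof}
That (i) implies (ii) follows from Proposition~\ref{chain} and Corollary~\ref{cor}(ii). For the converse, choose $\gamma$ as in Lemma~\ref{embed} and take the net of $T_{\gamma,1}$. Proposition~\ref{shift} gives the conjugacy and the last statement. The compactness of the limits and the uniform compactness at small scales follow from Proposition~\ref{compact} and (\ref{scale}).
\end{Proof}

We give three illustrations. The first two require only a single field, $J=\{1\}$.

1. {\em A limit cycle.\/} Let $\gamma_1(s)=\frac14(1+\sin s)$. For $\mu=0$ this is, up to normalization, the field mentioned in the Introduction. Its scaling limit nets form a circle of mutually non-isomorphic nets. Each is isomorphic to its rescaling by $\lambda$ if and only if $\ln\lambda$ is a multiple of $2\pi$. So a Wightman theory with uniform phase space compactness need not have any dilation invariant scaling limit.

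2. {\em An interval of fixed points.\/} Let $\gamma_1(s)=\frac14(1+\sin\ln(1+|s|))$. The $\omega$-limit set consists of the constants in $[0,\frac12]$. The scaling limits are the dilation invariant generalized free fields of all dimensions in $[\frac52,3]$. Thus dilation invariance of all scaling limits does not imply uniqueness, and the converse of \cite[Prop.~4.5]{BV1} is false.

3. {\em Chaos.\/} The suspension of the shift on two symbols is chain transitive, and so is the geodesic flow of a closed connected hyperbolic surface. Both therefore occur as flows of scaling limits. In particular, such a flow can have positive topological entropy.

\section{Outlook}

Locality, covariance, positivity of the energy and phase space compactness impose exactly one dynamical condition on the compact space of scaling limits, namely chain transitivity. The approach to a fixed point, where it occurs, must therefore have other reasons.

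Our realizations are built from generalized free fields, and we have not imposed the time slice axiom, Haag duality for double cones, or the existence of a stress energy tensor. It is natural to ask which flows remain possible under such assumptions. The space $\Xx$ gives this question a precise form: one would look for a continuous function on a closed invariant class of types which is strictly monotone along all non-constant trajectories. Such a function is constant on each $\omega$-limit set, so that only fixed points could occur there.

The theorem classifies the flows, not the individual theories which appear as their points. Moreover, without compactness of the limits, Proposition~\ref{chain} describes only their types. We have not determined how many inequivalent scaling limits of the same type there can be in that case.

\end{document}
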